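\documentclass[11pt]{amsart}

\usepackage{amssymb,amsthm}
\usepackage{hyperref}

\newcommand\CC{{\mathbb{C}}}
\newcommand\ZZ{{\mathbb{Z}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\begin{document}
\title[Arcs and the cyclic Gaussian graphical model]{Arcs and the ideal of the
cyclic Gaussian Graphical Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, elementary proof of the theorem of Conner, Han and Micha{\l}ek
that special $3\times 3$ minors generate the prime ideal of the Gaussian
graphical model of a cycle, and form a square-free Gr\"obner basis for it. We
write each covariance as a sum of two monomials, one for each way around the
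cycle, and inspect a single coefficient.
\end{abstract}

\maketitle

\section{Introduction}
The algebraic study of Gaussian graphical models owes much to the article of
Sturmfels and Uhler \cite{StUh}. A graph $G$ prescribes a pattern of zeros in a
symmetric matrix, and one asks for the ideal $I(G)$ of all relations among the
entries of the inverse matrix. For block graphs the answer is a toric ideal, by
work of Misra and Sullivant \cite{MS}. For the $n$-cycle $C_n$, Sturmfels and
Uhler predicted that the answer is the Sullivant-Talaska ideal $I_n$. It is
generated by certain \emph{special} $3\times 3$ minors, which we recall in
\S\ref{sec:minors}. Conner, Han and Micha{\l}ek \cite{CHM} confirmed the
prediction in the following strong form.

\begin{thm}\label{thm:main}
For every $n\geq 3$ we have $I(C_n)=I_n$. Moreover, consider any lexicographic
order in which variables nearer to the diagonal are larger. With respect to it,
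the special minors have square-free leading monomials and form a Gr\"obner basis
of $I(C_n)$.
\end{thm}

The proof in \cite{CHM}, which is the only earlier one known to us, compares two
degrees. The leading monomials of the special minors define a union of coordinate
subspaces. These subspaces are shown to have equal dimension, and are then counted
by means of lattice paths on a M\"obius strip, the Lindstr\"om-Gessel-Viennot
lemma and several binomial identities. The outcome agrees with the degree of the
model, which Dinu, Micha{\l}ek and Vodi\v{c}ka \cite{DMV} had found using
intersection theory on the space of complete quadrics.

The proof given here needs no dimension, degree or enumeration. It relies only on
linear algebra and on the fact that a Gr\"obner basis generates its ideal. The
main idea is to replace a chord of the cycle by the two \emph{arcs} that it cuts
off. We proceed in four steps.
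\begin{enumerate}
\item In \S\ref{sec:model} we attach a monomial to each arc. The map $\varphi$
  sending a variable to the sum of the monomials of its two arcs annihilates
  $I(C_n)$.
\item In \S\ref{sec:order} we see that the leading monomials of the special
  minors are given by triples of nested arcs.
\item In \S\ref{sec:sorting} we show, by sorting, that a family of arcs without a
  nested pair can be recovered from its monomial.
\item In \S\ref{sec:proof} we take a polynomial $f\neq 0$ whose leading monomial
  contains no nested triple. Each chord of that monomial has an empty side. These
  sides form a family without a nested pair, whose monomial cannot cancel in
  $\varphi(f)$. Hence $f\notin I(C_n)$.
\end{enumerate}

Several ingredients have precedents. The term order and the leading monomials in
step (2) are those of \cite{CHM}, and our arcs form the double cover of the
M\"obius strip used there. The map $\varphi$ is a periodic version of the
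classical formula for the inverse of a tridiagonal matrix \cite{GK}, and an
analogue of the shortest path map of \cite{MS}. Up to rescaling rows and columns,
it is the familiar formula for correlations in the zero-field Ising model on a
cycle, whose link with the Gaussian model is studied in \cite{MW}. Sorting, and
trading disjoint chords for crossing ones, go back to De Loera, Sturmfels and
Thomas \cite{DLST}; Sullivant \cite{Su} finds leading terms of minors by the same
moves. Finally, step (4) is modelled on the bound for initial ideals of joins due
to Simis and Ulrich \cite{SiUl}, as applied to determinantal ideals by Sturmfels
and Sullivant \cite[\S4]{StSu}. In a join the two summands have independent
parameters, whereas here they share the same ones. None of these results is
assumed below.

\section{The cyclic model}\label{sec:model}
Throughout, $n\geq 3$, and indices of matrix entries and of variables are integers
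read modulo $n$. Let $\Sigma=(\sigma_{i,j})$ be the generic symmetric $n\times n$
matrix and let $R=\CC[\sigma_{i,j}]_{1\leq i\leq j\leq n}$. Let $L_{C_n}$ be the
space of complex symmetric $n\times n$ matrices $K$ with $K_{i,j}=0$ unless
$i\equiv j-1$, $j$ or $j+1$ modulo $n$. The ideal $I(C_n)\subset R$ consists of
the polynomials that vanish at $K^{-1}$ for every invertible $K\in L_{C_n}$.

\subsection{Special minors}\label{sec:minors}
For integers $a<b<a+n$, consider the submatrix of $\Sigma$ with rows $a,\dots,b$
and columns $b,\dots,a+n$. The $3\times 3$ minors of these submatrices are called
\emph{special}, and $I_n$ is the ideal they generate. Up to sign, the special
minors are thus the determinants $\det(\sigma_{i_k,j_l})_{k,l=1}^3$ with
\begin{equation}\label{eq:triple}
i_3<i_2<i_1\leq j_1<j_2<j_3\leq i_3+n.
\end{equation}
One inclusion in Theorem \ref{thm:main} is well known \cite{STD,StUh}, and has a
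quick proof.

\begin{lemma}\label{lem:easy}
The special minors belong to $I(C_n)$.
\end{lemma}
\begin{proof}
By density, it is enough to evaluate them at $S=K^{-1}$, where $K\in L_{C_n}$ is
invertible and all entries $K_{j+1,j}$ are nonzero. For $a\leq i\leq b<j<a+n$ we
have $i\not\equiv j$ modulo $n$, so
\[
0=(SK)_{i,j}=S_{i,j-1}K_{j-1,j}+S_{i,j}K_{j,j}+S_{i,j+1}K_{j+1,j}.
\]
Hence, in the submatrix of $S$ with rows $a,\dots,b$ and columns $b,\dots,a+n$,
each column from the third on is a linear combination of the preceding two. This
submatrix therefore has rank at most two.
\end{proof}

\subsection{Parametrization by arcs}
\begin{defi}
An \emph{arc} is a pair of integers $\alpha=(i,j)$ with $i\leq j\leq i+n$, taken
up to translation by multiples of $(n,n)$. Its \emph{complement} is the arc
$\bar\alpha=(j,i+n)$. Using new variables $x_1,\dots,x_n,y_1,\dots,y_n,t$, we set
\[
\sigma_\alpha:=\sigma_{i,j},\qquad z_\alpha:=x_i\,y_j\,t^{\,j-i}.
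\]
\end{defi}
One should picture $(i,j)$ as the clockwise walk of length $j-i$ from the vertex
$i$ to the vertex $j$. Every variable of $R$ equals $\sigma_\alpha$ for exactly
two arcs, and each is the complement of the other. For $\sigma_{i,i}$ they are
$(i,i)$ and $(i,i+n)$. We may thus define a $\CC$-algebra homomorphism
\[
\varphi\colon R\to\CC[x,y,t],\qquad
\varphi(\sigma_\alpha)=z_\alpha+z_{\bar\alpha}.
\]

\begin{ex}
For $n=5$ we get $\varphi(\sigma_{1,1})=x_1y_1+x_1y_1t^5$ and
$\varphi(\sigma_{1,3})=x_1y_3t^2+x_3y_1t^3$.
\end{ex}

\begin{lemma}\label{lem:param}
If $f\in I(C_n)$, then $\varphi(f)=0$.
\end{lemma}
\begin{proof}
Let $S=(\varphi(\sigma_{i,j}))$. At $t=0$ this symmetric matrix is diagonal with
entries $x_iy_i$, so $\det S$ is a nonzero polynomial. Give $x,y,t$ any complex
values with $t\det S\neq 0$. Such values are dense, so it suffices to show that
$S^{-1}\in L_{C_n}$.

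For all $i\leq k\leq i+n$ we have
\[
S_{i,k}=(x_it^{-i})(y_kt^{k})+(y_it^{i+n})(x_kt^{-k}).
\]
Fix $j$. This formula applies to the three columns $k=j-1,j,j+1$ and the rows
$i=j+1-n,\dots,j-1$, that is, all rows except the $j$-th. Once row $j$ is deleted,
these three columns thus lie in the span of the two vectors $(x_it^{-i})_i$ and
$(y_it^{i+n})_i$, and are linearly dependent. In other words, there is a vector
$v\neq 0$ supported on $\{j-1,j,j+1\}$ with $Sv=ce_j$, where $e_j$ is the $j$-th
unit vector. As $S$ is invertible, $c\neq 0$. The $j$-th column of $S^{-1}$ is
then $v/c$, which has the required zeros.
\end{proof}

\section{Leading monomials}\label{sec:order}
From now on we fix a term order as in Theorem \ref{thm:main}. That is, the order
is lexicographic, and $\sigma_{p,q}>\sigma_{r,s}$ whenever
$p,q,r,s\in\{1,\dots,n\}$ and $|p-q|<|r-s|$.

\begin{defi}
An arc $\alpha$ is \emph{nested} in an arc $\beta$, written $\alpha\Subset\beta$,
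if they have representatives $\alpha=(i,j)$ and $\beta=(i',j')$ with
$i'<i\leq j<j'$. A \emph{forbidden monomial} is a product
$\sigma_\alpha\sigma_\beta\sigma_\gamma$ with $\alpha\Subset\beta\Subset\gamma$.
\end{defi}

Complementation reverses nesting. Indeed, $i'<i\leq j<j'\leq i'+n$ gives
$j<j'\leq i'+n<i+n$, so that
\begin{equation}\label{eq:reverse}
\alpha\Subset\beta\quad\Longrightarrow\quad\bar\beta\Subset\bar\alpha.
\end{equation}
The next lemma is the only property of the term order that we use.

\begin{lemma}\label{lem:swap}
If $i'<i\leq j<j'\leq i'+n$, then
$\sigma_{i,j}\,\sigma_{i',j'}>\sigma_{i',j}\,\sigma_{i,j'}$.
\end{lemma}
\begin{proof}
We may assume $1\leq i'\leq n$. Subtract $n$ from those entries of $(i',i,j,j')$
that exceed $n$ and move them to the front. This yields a sequence
$1\leq p\leq q\leq r\leq s\leq n$, and the right-hand side of the claim is
$\sigma_{p,r}\sigma_{q,s}$.

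If zero or two entries were moved, then $p<q$, $r<s$, and the left-hand side is
$\sigma_{q,r}\sigma_{p,s}$. The claim holds because $\sigma_{q,r}$ is larger than
both $\sigma_{p,r}$ and $\sigma_{q,s}$. If one or three entries were moved, then
$q<r$ and the left-hand side is $\sigma_{p,q}\sigma_{r,s}$. The claim holds
because $\sigma_{p,q}>\sigma_{p,r}$ and $\sigma_{r,s}>\sigma_{q,s}$.
\end{proof}

\begin{lemma}\label{lem:leading}
The leading monomials of the special minors are exactly the forbidden monomials,
and they are square-free.
\end{lemma}
\begin{proof}
The forbidden monomials are the products
$\sigma_{i_1,j_1}\sigma_{i_2,j_2}\sigma_{i_3,j_3}$ with indices as in
\eqref{eq:triple}. The three factors are distinct: for $k<l$ we have
$i_l<i_k<j_l\leq i_l+n$, so $i_k$ is congruent to neither $i_l$ nor $j_l$.

The terms of the corresponding minor are $\pm\prod_k\sigma_{i_k,j_{\pi(k)}}$,
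where $\pi$ is a permutation of $\{1,2,3\}$. If $k<l$ and $\pi(k)>\pi(l)$, then
interchanging $\pi(k)$ and $\pi(l)$ gives a strictly larger monomial, by Lemma
\ref{lem:swap}. Hence the largest monomial comes from the identity permutation,
and from no other.
\end{proof}

\section{Sorting arcs}\label{sec:sorting}
A \emph{family} is a finite multiset $P$ of arcs. We call it \emph{unnested} if no
member is nested in another, and we write
\[
\sigma^P:=\prod_{\alpha\in P}\sigma_\alpha,\qquad
z^P:=\prod_{\alpha\in P}z_\alpha.
\]
The monomial $z^P$ records the starting points, the end points and the total
length of the arcs in $P$. For unnested families nothing is lost.

\begin{lemma}\label{lem:sorting}
If $P$ and $Q$ are unnested families with $z^P=z^Q$, then $P=Q$.
\end{lemma}
\begin{proof}
Both families have the same size $d$, the degree of $z^P$ in $x$, and we may
assume $d>0$. List \emph{all} representatives of the members of $P$, with
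multiplicity and in lexicographic order, as $(a_k,b_k)_{k\in\ZZ}$. Number them so
that $k=1,\dots,d$ are the ones with $1\leq a_k\leq n$. Then
\[
(a_{k+d},b_{k+d})=(a_k+n,b_k+n).
\]
The sequence $(a_k)$ is weakly increasing. So is $(b_k)$, since $b_k>b_{k+1}$
would force $a_k<a_{k+1}$ and give a nested pair. Define $(a'_k,b'_k)$ from $Q$ in
the same way.

An integer $i$ occurs in $(a_k)$ as many times as the exponent of $x_i$ in $z^P$,
and in $(b_k)$ as many times as the exponent of $y_i$. These multiplicities
determine a weakly increasing sequence up to a shift of the index. Hence, given
our numbering, there is $s\in\ZZ$ with $a'_k=a_k$ and $b'_k=b_{k+s}$ for all $k$.
Comparing the exponents of $t$, we get
\[
\sum_{k=1}^d(b_k-a_k)=\sum_{k=1}^d(b_{k+s}-a_k)=sn+\sum_{k=1}^d(b_k-a_k).
\]
Thus $s=0$ and $P=Q$.
\end{proof}

\begin{prop}\label{prop:minimal}
If $P$ is an unnested family, then $\sigma^Q\geq\sigma^P$ for every family $Q$
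with $z^Q=z^P$.
\end{prop}
\begin{proof}
Among the families $Q$ with $z^Q=z^P$, take one with $\sigma^Q$ smallest. Suppose
it contains arcs $(i,j)$ and $(i',j')$ with $i'<i\leq j<j'$. Then $(i',j)$ and
$(i,j')$ are arcs as well. Replacing the first two arcs by the last two preserves
$z^Q$ and, by Lemma \ref{lem:swap}, decreases $\sigma^Q$, which is impossible. So
$Q$ is unnested, and $Q=P$ by Lemma \ref{lem:sorting}.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $0\neq f\in I(C_n)$ have leading monomial $m$. We show that $m$ is divisible
by a forbidden monomial. By Lemmas \ref{lem:easy} and \ref{lem:leading}, the
special minors then form a square-free Gr\"obner basis of $I(C_n)$, and in
particular they generate it.

Suppose that no forbidden monomial divides $m$. Let $A$ be the set of all arcs
$\alpha$ such that $\sigma_\alpha$ divides $m$. It is closed under
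complementation. Call $\alpha\in A$ \emph{empty} if no arc of $A$ is nested in it.
For each $\alpha\in A$, at least one of $\alpha$ and $\bar\alpha$ is empty.
Otherwise there are $\beta,\gamma\in A$ with $\beta\Subset\alpha$ and
$\gamma\Subset\bar\alpha$, so $\beta\Subset\alpha\Subset\bar\gamma$ by
\eqref{eq:reverse}. The monomial $\sigma_\beta\sigma_\alpha\sigma_{\bar\gamma}$ is
then forbidden and, being square-free, divides $m$.

Choose an empty arc for each factor of $m$. We obtain an unnested family $P$ with
$\sigma^P=m$, and we examine the coefficient of $z^P$ in $\varphi(f)$. For any
monomial $\mu\in R$, expanding the product of the binomials
$z_\alpha+z_{\bar\alpha}$ gives
\[
\varphi(\mu)=\sum_{Q\,:\,\sigma^Q=\mu}c_Q\,z^Q,
\]
where the $c_Q$ are positive integers. In particular, $z^P$ occurs in
$\varphi(m)$. By Proposition \ref{prop:minimal}, it does not occur in
$\varphi(\mu)$ for any $\mu<m$. Therefore $z^P$ has a nonzero coefficient in
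$\varphi(f)$, contradicting Lemma \ref{lem:param}.
\end{proof}

\begin{rem}
At the end of \cite{CHM} it is observed that a proof of Theorem \ref{thm:main}
independent of \cite{DMV} would give another derivation of the degree of the
model. The proof above is of this kind. It shows that $I(C_n)$ has the same degree
as the ideal generated by the forbidden monomials. The lattice path count in
\cite[\S\S4--5]{CHM} evaluates the latter as
\[
\frac{n+2}{4}\binom{2n}{n}-3\cdot 2^{2n-3}.
\]
So the main theorem of \cite{DMV} follows without intersection theory.
\end{rem}

\end{document}
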